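\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dME}{d_{\mathrm{ME}}}
\newcommand{\dAE}{d_{\mathrm{AE}}}
\newcommand{\tO}{\widetilde O}

\title{Optimal Regret in Zero-Sum Markov Games without Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study episodic zero-sum Markov games in which the learner controls one player, faces an arbitrary opponent, and approximates the Nash Q-function with a general function class. Huang, Lee, Wang and Yang obtained $\sqrt K$ regret in $K$ episodes under realizability and Bellman completeness. We remove completeness and determine the resulting minimax regret. For large $K$ it is $\widetilde\Theta(H\sqrt{dK(\log N+Hd)})$, where $H$ is the horizon, $N$ is the covering number of one step of the class, and $d$ is an averaged form of the Minimax Eluder dimension. The original pointwise dimension cannot be used, since it can be polylogarithmic while the regret is nearly linear. The term $Hd$ is caused by the opponent's memory: against a memoryless opponent the minimax regret is $\widetilde\Theta(H\sqrt{dK\log N})$. For Markov decision processes, this lowers the sample complexity without completeness from quadratic to linear in the Bellman Eluder dimension.
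\end{abstract}

\section{Introduction}

A learner in a competitive environment rarely controls its opponent. It can still hope to earn the value of the game, whatever the opponent does. For large state spaces, the main theorem of Huang, Lee, Wang and Yang \cite[Theorem 3.6]{HLWY} shows that this is possible with regret
\begin{equation}\label{eq:old}
\tO\Big(H\sqrt{\dME K\log\mathcal N(\F,1/K)}\Big).
\end{equation}
Here $\F$ is a class of candidate Q-functions, $\mathcal N$ is its covering number and $\dME$ is its Minimax Eluder dimension. The theorem requires $\F$ to contain the Nash Q-function (\emph{realizability}) and to be closed under the minimax Bellman operator (\emph{completeness}). The second requirement is severe. It constrains every wrong candidate, and adding a single function to $\F$ can destroy it. This leads to the following question.
\begin{center}
\emph{What is the optimal regret against an arbitrary opponent under realizability alone?}
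\end{center}
We answer it up to logarithmic factors. Let $d$ be the eluder dimension of the same Bellman residuals, measured on the distributions that play can generate instead of on single points (Definition~\ref{def:dim}). Let $N$ be the largest covering number of one step of $\F$.
\begin{itemize}
\item We give an algorithm with regret $\tO(H\sqrt{dK(\log N+Hd)})$ under realizability alone (Theorem~\ref{thm:main}). A variant has this guarantee and also attains \eqref{eq:old} whenever the class happens to be complete (Corollary~\ref{cor:both}).
\item Against a memoryless opponent, such as a fixed policy or a best response, a randomized algorithm has expected regret $\tO(H\sqrt{dK\log N})$ (Theorem~\ref{thm:memoryless}).
\item Both bounds are optimal in $H$, $d$, $K$ and $N$ simultaneously (Theorem~\ref{thm:lower}). The change of dimension cannot be avoided: without completeness, \eqref{eq:old} is false for every algorithm (Theorem~\ref{thm:dirac}).
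\end{itemize}

\subsection{Related works}

The closest works are \cite{HLWY} and the concurrent \cite{JLY}. Both assume completeness, as does the posterior sampling method of \cite{XZS}. We know of no earlier sublinear regret bound against an arbitrary opponent that is governed by an eluder dimension and needs only realizability. The frameworks of \cite{AK,LWZa} allow adversarial environments, but measure complexity by decision-estimation coefficients. When the opponent's actions are hidden, tabular games are treated in \cite{TWYS,LLRZ}. We assume that these actions are observed, as \cite{HLWY} does.

In Markov decision processes (MDPs), completeness can be avoided by testing average Bellman errors, an idea introduced with OLIVE \cite{JKALS}. OLIVE uses $\tO(H^3d^2\log\mathcal N/\epsilon^2)$ episodes, and the linear dependence on $d$ in \cite{JLM} requires completeness. Without completeness, $\sqrt K$ regret is known for low V-type Bellman rank, with a factor depending on the number of actions \cite{DPWZ}, and for linear $Q^*/V^*$ models \cite{LWZa}. For on-policy bilinear classes \cite{DKL}, the rate in \cite{LWZb} is $K^{2/3}$.

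\subsection{Technical challenges}

Without completeness, regression no longer estimates the squared Bellman error. OLIVE instead squares an average over many samples from one distribution, but an adversary need not offer the same distribution twice. We keep OLIVE's use of two thresholds and combine it with rare switching, in the spirit of \cite{APS}. A policy is kept until its own average error is significant. Each switch adds one degree of freedom to the confidence set, and there are $\tO(Hd)$ switches. Against a memoryless opponent we remove this cost by drawing batch lengths from a heavy-tailed law, as in randomized multilevel Monte Carlo \cite{RG}.

The lower bound must hide biases of unknown sign. Repeated sampling would normally reveal them through excess variance. Our opponent feeds the running sum of the samples back into the game, which makes the observations \emph{exactly} uniform for a long time. This is a form of the splitting of beliefs in \cite{AM}. The embedding into a linearly parameterized class is in the spirit of \cite{WAS}.

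\section{Preliminaries}

A game $(\mathcal S,\mathcal A_1,\mathcal A_2,r,\mathbb P,H)$ has finite action sets, a fixed initial state $x_1$ and deterministic rewards in $[-1,1]$. Player P1 maximizes and P2 minimizes. We write $V^{\pi,\nu}$ for the expected return of a pair of Markov policies, $V^*$ for the value of the game, and $Q^*$ for the Nash Q-function.

In episode $k$, P1 chooses a policy $\pi^k$. Then P2, who knows the game, the past and $\pi^k$, chooses a policy $\nu^k$. P1 observes the trajectory $(x_h^k,a_h^k,b_h^k,r_h^k)_{h\le H}$. The regret is
\[
\Reg(K)=\sum_{k=1}^K\big(V^*-V^{\pi^k,\nu^k}\big).
\]

\paragraph{Notations.} We assume $K\ge2$. The symbols $\tO$ and $\widetilde\Theta$ hide logarithms of $H$, $K$ and $1/p$, where $p$ is a failure probability. They do not hide $\log N$. Covering numbers are taken in the supremum norm.

\section{Decoupled setting}

\subsection{Function approximation}

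Let $\F$ be a set of tuples $f=(f_1,\dots,f_H)$ with $f_h:\mathcal S\times\mathcal A_1\times\mathcal A_2\to[0,1]$. Put $\F_h=\{f_h:f\in\F\}$ and $N=\max_h\mathcal N(\F_h,1/K)$, so that $N\le\mathcal N(\F,1/K)$. We call $\F$ a \emph{product class} if $\F=\prod_h\F_h$, as is assumed in \cite{HLWY}.

Let $V_{f,h}(x)$ be the value of the matrix game $f_h(x,\cdot,\cdot)$, with $V_{f,H+1}=0$. Let $\pi_f$ play a maximin strategy in each of these games. The \emph{residual} of $f$ is
\[
e_{f,h}=f_h-r_h-\mathbb P_hV_{f,h+1}\in[-2,2].
\]
We assume that maxima over subsets of $\F$ are attained. Otherwise $1/K$-approximate maximizers add at most $1$ to the regret.

\begin{assumption}[Realizability]\label{asp}
$Q^*\in\F$.
\end{assumption}

Completeness, which we do not assume, says that $r_h+\mathbb P_hV_{f,h+1}\in\F_h$ for all $f$ and $h$.

\begin{definition}[Distributional Eluder dimension \cite{RV,JLM}]
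Measures $\rho_1,\dots,\rho_n$ are \emph{$t$-independent} for a function class $\mathcal G$ if every $j$ has a \emph{witness} $\varphi_j\in\mathcal G$ with
$\sum_{i<j}(\E_{\rho_i}\varphi_j)^2\le t^2\le(\E_{\rho_j}\varphi_j)^2$.
We write $\dim(\mathcal G,\D)$ for the greatest length of a sequence in $\D$ that is $t$-independent for some $t\ge K^{-1/2}$, or $1$ if there is no such sequence.
\end{definition}

The dimension $\dME$ of \cite{HLWY} is $\max_h\dim(\{e_{f,h}\}_{f\in\F},\{\text{point masses}\})$. We change only the family of measures. The result is an analogue for games of the $\D_\F$ version of the Bellman Eluder dimension \cite{JLM}, and it equals that version in MDPs.

\begin{definition}[Averaged Minimax Eluder dimension]\label{def:dim}
Let $\D_h$ be the set of laws of $(x_h,a_h,b_h)$ when P1 plays some $\pi_f$, $f\in\F$, and P2 plays a finite mixture of policies. Set $\dAE=\max_h\dim(\{e_{f,h}\}_{f\in\F},\D_h)$.
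\end{definition}

\subsection{Lazy Optimistic Nash Elimination}

For an interval $I$ of episodes, define the observable quantities
\[
\hat e_h^k(f)=f_h(x_h^k,a_h^k,b_h^k)-r_h^k-V_{f,h+1}(x_{h+1}^k),\qquad
Z_h(I,f)=|I|^{-1/2}\sum_{k\in I}\hat e_h^k(f).
\]
Algorithm~\ref{alg:lazy} divides the episodes into blocks $I_1,I_2,\dots$ and plays one optimistic policy in each block. It does not need to know $\dAE$. In both of our algorithms, an arbitrary element of $\F$ is played if the candidate set is empty.

\begin{algorithm}[h]
\caption{Lazy Optimistic Nash Elimination}\label{alg:lazy}
\begin{algorithmic}[1]
\For{$j=1,2,\dots$, halting after $K$ episodes}
\State $w_j\gets8\sqrt{\log(HN^2/p)+j\log(3K)}$
\State $\mathcal V^j\gets\{f\in\F:\sum_{i<j}Z_h(I_i,f)^2\le w_j^2\text{ for all }h\}$
\State $f^j\gets\arg\max_{f\in\mathcal V^j}V_{f,1}(x_1)$ and $I_j\gets\emptyset$
\Repeat
\State play $\pi_{f^j}$ for one episode and add this episode to $I_j$
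\Until{$\max_h|Z_h(I_j,f^j)|>5w_j$}
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical results}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asp} hold and put $d=\dAE$. Against any opponent, with probability at least $1-p$, Algorithm~\ref{alg:lazy} uses at most $1+2Hd\log_2(2K)$ blocks and
\[
\Reg(K)=O\Big(H\sqrt{dK\log K\,\big(\log(HN/p)+Hd\log^2K\big)}\Big).
\]
\end{theorem}

When $\log\mathcal N(\F,1/K)\ge Hd$, this is at most the expression \eqref{eq:old} with $d$ in place of $\dME$. Since the two dimensions can differ, we also show that the earlier guarantee need not be given up.

\begin{corollary}\label{cor:both}
For product classes there is a single algorithm with the following property. Under Assumption~\ref{asp}, with probability $1-O(p)$, it satisfies the regret bound of Theorem~\ref{thm:main}, and it also satisfies \eqref{eq:old} if $\F$ is complete.
\end{corollary}

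Both results are proved in Appendix~\ref{app:main}.

\paragraph{Examples.} Suppose $\E_\rho e_{f,h}=\langle X_h(\rho),W_h(f)\rangle$ for $\rho\in\D_h$, with bounded vectors in $\R^D$. This is the low Bellman rank condition, and Lemma~\ref{lem:test} gives $\dAE=\tO(D)$. It covers linear games. It also covers games in which only $Q_h^*$ and the Nash value function $V_h^*$ are linear in known $D$-dimensional features, with bounded features and weights. There we let $\F_h$ consist of the linear $f_h$ for which $V_{f,h}$ is linear too. This class need not be complete, and Theorem~\ref{thm:main} gives regret $\tO(H^{3/2}D\sqrt K)$.

\section{Memoryless opponents}

Call P2 \emph{memoryless} if $\nu^k=\Psi(\pi^k)$ for a fixed map $\Psi$ unknown to P1. Algorithm~\ref{alg:random} uses batches of mean length at most $1+\log K$. A batch is nevertheless long enough to expose an average error $\mu$ with probability about $\mu^2$.

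\begin{algorithm}[h]
\caption{Randomized Optimistic Nash Elimination}\label{alg:random}
\begin{algorithmic}[1]
\State $\mathcal V\gets\F$ and $w\gets\sqrt{8\log(2H^2K^2)}$
\For{$j=1,2,\dots$, halting after $K$ episodes}
\State $f^j\gets\arg\max_{f\in\mathcal V}V_{f,1}(x_1)$
\State draw $n_j\in[K]$ independently, with $\Pr(n_j\ge n)=1/n$ for $n\in[K]$
\State play $\pi_{f^j}$ for a block $I_j$ of $n_j$ episodes
\State remove from $\mathcal V$ every $f$ with $\max_h|Z_h(I_j,f)|>w$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:memoryless}
Let Assumption~\ref{asp} hold and put $d=\dAE$. Against a memoryless opponent, Algorithm~\ref{alg:random} satisfies
\[
\E\,\Reg(K)=O\big(H\sqrt{dK\log(HKN)}\,\log^{3/2}(HK)\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:memoryless}. In an MDP, a uniformly chosen $\pi^k$ is therefore $\epsilon$-optimal in expectation after $\tO(H^2d\log N/\epsilon^2)$ episodes. This saves a factor $Hd$ over OLIVE and matches the rate that \cite{JLM} obtains with completeness.

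\section{Lower bounds}

We first show that completeness cannot simply be deleted from the theorem of \cite{HLWY}.

\begin{theorem}\label{thm:dirac}
For every $K$ and every algorithm there are a game with $H=3$, a realizable product class with $N\le4K$ and $\dME=O(\log^2K)$, and an opponent such that $\E\,\Reg(K)=\Omega(K/\log K)$.
\end{theorem}

Next we match both upper bounds.

\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. Let $H\ge4$, $d\ge C\log^2K$, $N\ge K^2$ and $K\ge H^3d^2+d\log N$. For every algorithm, each of the following holds for some game and some realizable class with $\dAE\le d$ and $\max_h|\F_h|\le N$.
\begin{enumerate}
\item[(a)] The class is a product, and some opponent forces $\E\,\Reg(K)=\Omega(H^{3/2}d\sqrt K/\log^{5/2}K)$.
\item[(b)] Some fixed policy of P2 forces $\E\,\Reg(K)=\Omega(H\sqrt{dK\log N/\log K})$.
\end{enumerate}
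\end{theorem}

In this range the minimax regret under realizability is thus
\[
\widetilde\Theta\big(H\sqrt{dK(\log N+Hd)}\big)\quad\text{and}\quad\widetilde\Theta\big(H\sqrt{dK\log N}\big)
\]
against arbitrary and memoryless opponents, respectively. The proofs are in Appendix~\ref{app:lower}.

\section{Discussion}

Completeness is not needed for $\sqrt K$ regret against an arbitrary opponent. Dropping it has two costs, and both are unavoidable: the residuals must be measured on average, and $\log N$ becomes $\log N+Hd$.

Two narrower questions remain open. The class in Theorem~\ref{thm:lower}(b) is not a product, so within product classes we prove Theorem~\ref{thm:main} optimal only when $\log N\le Hd$. Also, our lower bounds concern the eluder dimension, and we do not know whether the term $Hd$ is needed for low Bellman rank. Like the algorithm of \cite{HLWY}, ours are not computationally efficient in general.

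\appendix

\section{Proof of results in the decoupled setting}\label{app:main}

Put $\mu_h^k(f)=\E_{\pi^k,\nu^k}e_{f,h}$. This is the mean of $\hat e_h^k(f)$ given the past and $(\pi^k,\nu^k)$. Define $Y_h(I,f)$ in the same way as $Z_h(I,f)$, with $\mu$ in place of $\hat e$. Note that $\mu_h^k(Q^*)=0$.

We use the regret decomposition of \cite{HLWY}. Since $\pi_f$ is maximin, the expectation of $f_h$ under $(\pi_f,\nu)$ is at least that of $V_{f,h}$, for every $\nu$. Telescoping over $h$ gives
\begin{equation}\label{eq:decomp}
V^*-V^{\pi^k,\nu^k}\le\sum_h\mu_h^k(f)\qquad\text{if }\pi^k=\pi_f\text{ and }V_{f,1}(x_1)\ge V^*.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: Concentration over all partitions.}

\begin{lemma}\label{lem:conc}
With probability at least $1-p$, for all $h$, $f\in\F$, $j\ge1$ and all partitions $I_1,\dots,I_j$ of an initial segment of $[K]$ into intervals,
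\[
\sum_{i\le j}\big(Z_h(I_i,f)-Y_h(I_i,f)\big)^2\le w_j^2.
\]
\end{lemma}

\begin{proof}
Fix $h$, a partition, and a pair $(f_h,f_{h+1})$ from $1/K$-covers of $\F_h$ and $\F_{h+1}$. Let $W_i=Z_h(I_i,f)-Y_h(I_i,f)$. Since $\hat e\in[-2,2]$, Hoeffding's lemma gives $\E e^{\lambda W_i}\le e^{2\lambda^2}$ conditionally on the past before $I_i$. Averaging over $\lambda\sim N(0,1/8)$ gives $\E e^{W_i^2/16}\le\sqrt2$, again conditionally. Hence $\Pr(\sum_iW_i^2>16u)\le2^{j/2}e^{-u}$.

Take $u=w_j^2/64$. There are at most $K^j$ partitions, so a union bound leaves failure probability at most $p\sum_{j\ge1}(\sqrt2/3)^j<p$. Passing from the cover to a general $f$ changes each $\hat e-\mu$ by at most $4/K$, and so changes the Euclidean norm of $(W_i)$ by at most $4$. Finally, $w_j/2+4\le w_j$.
\end{proof}

We work on this event from now on.

\paragraph{Step 2: Optimism and small errors.}
Lemma~\ref{lem:conc} gives $Q^*\in\mathcal V^j$, so \eqref{eq:decomp} applies in every episode. With the definition of $\mathcal V^j$ it also gives
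\begin{equation}\label{eq:past}
\sum_{i<j}Y_h(I_i,f^j)^2\le4w_j^2\qquad\text{for all }h.
\end{equation}
The stopping test has not fired before the last episode of a block, so $|Z_h(I_j,f^j)|\le5w_j+2$. Therefore
\begin{equation}\label{eq:own}
|Y_h(I_j,f^j)|\le7w_j\qquad\text{for all }h.
\end{equation}
If the test ends block $j$, then $|Y_h(I_j,f^j)|>4w_j$ for some $h$, which we call its \emph{trigger}.

Let $\rho_{j,h}$ be the average over $k\in I_j$ of the laws of $(x_h,a_h,b_h)$ under $(\pi_{f^j},\nu^k)$. P1's policy is constant on the block, so $\rho_{j,h}\in\D_h$. Moreover $Y_h(I_j,f)=\sqrt{|I_j|}\,\E_{\rho_{j,h}}e_{f,h}$.

\paragraph{Step 3: Bounding the number of blocks.}
Let $J$ be the number of blocks. Each block $j$ with $J/2\le j<J$ has a trigger and satisfies $w_j\ge w_J/\sqrt2$. Group these blocks by their trigger $h$ and by the power of two $n$ with $n\le|I_j|<2n$. Within one group,
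\[
\sum_{i<j}(\E_{\rho_{i,h}}e_{f^j,h})^2\le\frac{4w_J^2}{n}\le\frac{16w_j^2}{2n}\le(\E_{\rho_{j,h}}e_{f^j,h})^2.
\]
The group is thus $t$-independent with $t=2w_J/\sqrt n\ge K^{-1/2}$, and it has at most $d$ members. There are at most $H\log_2(2K)$ groups. Hence $J\le1+2Hd\log_2(2K)$.

\paragraph{Step 4: Putting everything together.}
Fix $h$ and a power of two $n$, and let $J_n$ count the blocks with $n\le|I_j|<2n$. By \eqref{eq:past} and \eqref{eq:own}, Lemma~\ref{lem:sum} applies to these blocks with $\beta=4w_J^2/n$ and $c=7w_J/\sqrt n$. It gives
\[
\sum_{j:\,n\le|I_j|<2n}|I_j|\,|\E_{\rho_{j,h}}e_{f^j,h}|\le\frac{2nJ_n}{\sqrt K}+22w_J\sqrt{dnJ_n}.
\]
Sum over $n$ and $h$, using $\sum_nnJ_n\le K$ and Cauchy--Schwarz:
\begin{equation}\label{eq:final}
\sum_j\sum_{k\in I_j}\sum_h\mu_h^k(f^j)\le2H\sqrt K+22Hw_J\sqrt{dK\log_2(2K)}.
\end{equation}
Step 3 gives $w_J^2=O(\log(HN/p)+Hd\log^2K)$, and \eqref{eq:decomp} completes the proof. The same argument bounds the left side of \eqref{eq:final} restricted to any initial segment of the episodes. \qed

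\subsection{Proof of Corollary~\ref{cor:both}}

We use two facts about the algorithm ONEMG, from Steps 2 and 4 of the proof of \cite[Theorem B.1]{HLWY}. ONEMG plays $\pi_{f^k}$ for some $f^k\in\F$, and with probability $1-O(p)$:
\begin{enumerate}
\item[(i)] under realizability, $V_{f^k,1}(x_1)\ge V^*$ for all $k$;
\item[(ii)] if $\F$ is also complete, $\sum_{k,h}|e_{f^k,h}(x_h^k,a_h^k,b_h^k)|$ is bounded by \eqref{eq:old}.
\end{enumerate}
Run Algorithm~\ref{alg:lazy} and ONEMG on separate data and balance them, as in \cite{APP}. Let $S_i$ be the running total of $\sum_h\hat e_h^k(f)$ over the episodes given to algorithm $i$, where $f$ is the function it plays. Give each episode to the algorithm with the smaller total. Each algorithm then faces a legitimate adaptive opponent for at most $K$ episodes.

Let $\bar S_i$ be the largest value that $S_i$ ever takes. Increments are at most $2H$, so both totals stay below $\min(\bar S_1,\bar S_2)+2H$. By \eqref{eq:decomp}, fact (i) and Azuma's inequality,
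\[
\Reg(K)\le2\min(\bar S_1,\bar S_2)+O\big(H\sqrt{K\log(2/p)}\big).
\]
By the maximal form of Azuma's inequality, up to another such error, $\bar S_1$ is bounded by the right side of \eqref{eq:final}. Likewise $\bar S_2$ is bounded by \eqref{eq:old} when (ii) applies. \qed

\section{Proof of Theorem~\ref{thm:memoryless}}\label{app:memoryless}

For the analysis, continue the algorithm until it has completed $K$ blocks. Let $\mu_{j,h}(f)$ be the mean of $e_{f,h}$ under $(\pi_{f^j},\Psi(\pi_{f^j}))$. It is determined before $n_j$ is drawn. Given the past and $n_j$, Hoeffding's inequality gives, for each fixed $f$,
\begin{equation}\label{eq:hoeff}
\Pr\big(|Z_h(I_j,f)-\sqrt{n_j}\,\mu_{j,h}(f)|\ge w\big)\le2e^{-w^2/8}=(HK)^{-2}.
\end{equation}

\paragraph{Step 1: $Q^*$ survives.}
By \eqref{eq:hoeff} and a union bound, $Q^*$ is removed with probability at most $1/(HK)$.

\paragraph{Step 2: Survivors have small cumulative error.}
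Fix $h$ and a pair $\tilde f$ from $1/K$-covers of $\F_h$ and $\F_{h+1}$. Say that block $j$ \emph{flags} $\tilde f$ if $|Z_h(I_j,\tilde f)|>2w$. Since $w\ge2$, such a block removes every $f$ that $\tilde f$ covers.

Let $q_j$ be the probability of this event given the past, and put $\mu=\mu_{j,h}(\tilde f)$. If $\mu^2\ge9w^2/K$, then $n_j\mu^2\ge9w^2$ with probability $1/\lceil9w^2/\mu^2\rceil\ge\mu^2/(18w^2)$. For such $n_j$, a flag has probability at least $1/2$ by \eqref{eq:hoeff}. So in all cases
\[
q_j\ge\frac{\mu_{j,h}(\tilde f)^2}{36w^2}-\frac1{4K}.
\]
The process $\one[\text{no flag up to block }j]\exp(\sum_{i\le j}q_i)$ is a supermartingale, because $(1-q)e^q\le1$. Apply its maximal inequality and a union bound. With probability at least $1-1/(HK)$, for all $h$ and $j$, every pair not flagged before block $j$ has $\sum_{i<j}q_i\le\log(H^2KN^2)$.

On the events of Steps 1 and 2, the function $f^j$ is a survivor, and its means are within $2/K$ of those of its covering pair. Hence
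\[
\sum_{i<j}\mu_{i,h}(f^j)^2\le\beta=O\big(w^2\log(HKN)\big)\qquad\text{for all }j,h.
\]

\paragraph{Step 3: Putting everything together.}
Put $\Delta_j=\sum_h|\mu_{j,h}(f^j)|\le2H$. Lemma~\ref{lem:sum} with $c=2$ gives $\E\sum_{j\le K}\Delta_j=O(H\sqrt{dK\beta})$, where the two failure events contribute at most $4$. By \eqref{eq:decomp}, and since $n_j$ is independent of $\Delta_j$,
\[
\E\,\Reg(K)\le2+\E\sum_{j\le K}n_j\Delta_j\le2+(1+\log K)\,\E\sum_{j\le K}\Delta_j.
\]
This is the stated bound. \qed

\section{Proof of the lower bounds}\label{app:lower}

States and actions below depend on the step. Common action sets are obtained by repeating actions. \emph{Ending the game} means moving to an absorbing state $\bot$, at which the rewards and all functions of the class vanish. At steps to which it does not belong, a state behaves like $\bot$.

Each game contains a sequence of stages followed by a step that pays $1/2$ and ends the game. From that step on, $\F_h=\{Q_h^*\}$. The game depends on random secrets but the class does not, so it suffices to bound the regret averaged over the secrets. We may also fix P1's random seed. In each game $V^*=1/2$, and against our opponents no episode returns more than $1/2$. We may therefore count the shortfall $1/2-\text{return}$ on any event of our choice.

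\subsection{A guessing stage}

Let $\Theta=\{0,1\}^m$ with Hamming distance $D$. Put $\gamma=1/(14m)$ and fix $\epsilon\in(0,\gamma]$. A stage has a secret $\theta^*\in\Theta$ and two steps. It starts at an entry state $y$, which is carried along to the next stage.

\emph{Guess step.} P1 chooses $g\in\Theta$, P2 chooses $b$, and the reward is $0$. If $g=\theta^*$, which we call a \emph{hit}, the next step has no effect and leads to the next stage. Otherwise the next state is $x=(y,g,\xi)$. Here $\xi\in\{\pm1\}^\Theta$ is drawn from a law depending on $(y,b)$, with $\E\xi_{\theta^*}=0$. For $a\in\Theta$ put
\[
u(x,a)=\tfrac12-2\gamma D(g,a)+\gamma\xi_a\one[a\ne g].
\]

\emph{Audit step.} At $x$, P1 chooses $a\in\Theta$, and P2 either passes or checks. A pass pays $-\epsilon$ and leads to the next stage. A check pays $u(x,a)-4\gamma D(a,\theta^*)$ and ends the game.

Each step has one candidate function for each $\theta\in\Theta$. At the guess step it is $\frac12-2\gamma D(g,\theta)$. At the audit step it is $\frac12$ after a hit, $\frac12-\epsilon$ on a pass, and $u(x,a)-4\gamma D(a,\theta)$ on a check. All values lie in $[0,1]$, and we take the product class.

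At the guess step, candidate $\theta$ has value $1/2$ and its unique maximin action is $g=\theta$. For $a\ne\theta$ we have
\[
u(x,a)-u(x,\theta)\le2\gamma D(a,\theta)+2\gamma\le4\gamma D(a,\theta).
\]
So at $x$ candidate $\theta$ has value $\min\{\frac12-\epsilon,u(x,\theta)\}$. This equals $\frac12-\epsilon$ if $\theta=g$, and $u(x,\theta)$ otherwise. Since $\E\xi_{\theta^*}=0$, the candidates $\theta^*$ satisfy the Bellman equations. The class is therefore realizable.

\begin{lemma}\label{lem:stage}
At the audit step, the residuals have dimension $O(m\log(mK))$ for every family of measures. At the guess step, consider a family in which each measure is supported on $\bot$ and on a single pair $(y,g)$, with $b$ arbitrary. When $g\ne\theta^*$, let $\bar\xi$ be the conditional mean of $\xi$ under this measure. Suppose that for some $\kappa\ge1$ we always have
\[
\epsilon/\kappa\le\gamma|\bar\xi_\theta|\le\epsilon\qquad\text{for all }\theta\ne\theta^*.
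\]
Then the residuals have dimension $O((m+\kappa^2)\log(m\kappa K))$ for this family.
\end{lemma}

\begin{proof}
The distance $D(g,\theta)$ is an inner product of vectors of norm $\sqrt m$ in $\R^{2m}$. The audit residual is $4\gamma(D(a,\theta^*)-D(a,\theta))$ on a check and $0$ otherwise, so Lemma~\ref{lem:test} gives the first claim.

Now use candidate $\theta'$ at the guess step and candidate $\theta$ at the audit step. Let $\lambda$ be the mass of $(y,g)$. If $g=\theta^*$, the mean residual is $-2\gamma\lambda D(\theta^*,\theta')$. Otherwise it is $\lambda(P+\eta)$, where
\[
P=2\gamma\big(D(g,\theta)-D(g,\theta')\big),\qquad
\eta=\begin{cases}\epsilon&\text{if }\theta=g,\\-\gamma\bar\xi_\theta&\text{if }\theta\ne g.\end{cases}
\]
We have $\eta=0$ if $\theta=\theta^*$, and $|\eta|\in[\epsilon/\kappa,\epsilon]$ otherwise. Since $P\in2\gamma\mathbb Z$ and $|\eta|\le\gamma$, it follows that $|P+\eta|\ge\max\{|P|/2,|\eta|\}$.

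Split an independent sequence into three subsequences, each of which is still independent, and apply Lemma~\ref{lem:test} to each.
\begin{itemize}
\item For the measures with $g=\theta^*$, the mean residual has rank one.
\item For the remaining measures whose own witness has $P\ne0$, use the bilinear form $\lambda P/2$. The ratio is $3$, because $|P+\eta|\le\frac32|P|$ when $P\ne0$.
\item For the rest, the own witness has $P=0$, and hence $\theta\ne\theta^*$. Use the rank-one form $\lambda\epsilon/\kappa$, with ratio $\kappa$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dirac}}

Use one stage, with $m=\lceil\log_2(2K)\rceil$, $\epsilon=\gamma$ and $b\in[K]$. Draw $\theta^*$ uniformly, together with independent uniform signs $s(b,\theta)$. Under action $b$, let $\xi_\theta=s(b,\theta)$ for $\theta\ne\theta^*$, and let $\xi_{\theta^*}$ be a fair sign. Point masses satisfy Lemma~\ref{lem:stage} with $\kappa=1$, so $\dME=O(\log^2K)$.

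P2 plays $b=k$ in episode $k$ and always passes. After averaging over $s$, the observed vectors $\xi$ are independent, uniform and independent of $\theta^*$. A hit therefore occurs with probability at most $K2^{-m}\le1/2$. Without a hit, every episode has shortfall $\gamma$. The expected regret is at least $K/(28m)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Let $c>0$ be a small absolute constant, and choose $C$ large in terms of $c$. Set
\begin{gather*}
L=\lfloor(H-1)/3\rfloor,\qquad q=\lfloor cd/\log K\rfloor\ge50,\qquad m=\lceil\log_2(8KL)\rceil,\\
n=\Big\lceil\frac{50K}{Lq}\Big\rceil,\qquad\delta^{-2}=8n\log(16KL2^m),\qquad\epsilon=2\gamma\delta\sqrt q.
\end{gather*}
The hypotheses give $m=O(\log K)$, $\max\{q,2^m\}\le N$ and $q\le n\le51K/(Lq)$. In particular $\epsilon\le\gamma$ and $2\delta\le1$.

\paragraph{Step 1: The game.}
Draw a secret \emph{tag} $\tau^*\in[q]^L$, secrets $\theta_1^*,\dots,\theta_L^*\in\Theta$, and signs $s(l,\tau,\theta)$ for $l\in[L]$, $\tau\in[q]^L$, $\theta\in\Theta$. All are uniform and independent.

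The game starts with $L$ tag steps, which pay $0$. At step $l$, P1 chooses $\tau_l\in[q]$ and P2 chooses a set $B_l\subseteq[q]$ of banned symbols. If $\tau_l\in B_l\setminus\{\tau_l^*\}$, the game ends. Otherwise $\tau_l$ is recorded in the state. The candidates at this step are $\frac12\one[\tau_l\notin B_l\setminus\{\sigma\}]$ for $\sigma\in[q]$. Candidate $\sigma$ has value $1/2$ and unique maximin action $\sigma$, and $\sigma=\tau_l^*$ gives $Q^*_l$.

Then come $L$ guessing stages with entry state $y=\tau$ and secrets $\theta_l^*$. At a guess step P2 chooses $b\in\mathbb Z^\Theta$ with $\|b\|_\infty\le1/(2\delta)$. In stage $l$ the coordinates of $\xi$ are independent, $\xi_{\theta_l^*}$ is fair, and
\begin{equation}\label{eq:bias}
\E\xi_\theta=\frac{s\delta}{1+s\delta b_\theta},\qquad s=s(l,\tau,\theta),\quad\theta\ne\theta_l^*.
\end{equation}

\paragraph{Step 2: The dimension is at most $d$.}
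A tag step has at most $q$ distinct residuals. No function can be a witness three times in an independent sequence, so the dimension there is at most $2q$.

Every $\pi_f$ chooses a deterministic tag and deterministic guesses. Whatever $b$ is, the mean \eqref{eq:bias} has sign $s$ and absolute value in $[2\delta/3,2\delta]$. The same is then true of any average over $b$. Lemma~\ref{lem:stage} applies with $\kappa=3\sqrt q$ and gives $\dAE=O((\log K+q)\log K)\le d$.

\paragraph{Step 3: The opponent.}
P2 always passes. In stage $l$ with tag $\tau$, it plays as $b$ the sum of all vectors $\xi$ seen earlier with the same $(l,\tau)$. If this sum is not a legal action, it plays $0$.

P2 also keeps sets $B_1,\dots,B_L$, initially empty, and a pointer $i$, initially $1$. A tag is \emph{exhausted} at the end of the $n$-th episode in which it reaches the guessing stages. When $\tau$ is exhausted, P2 advances the pointer as long as $\tau_i=\tau_i^*$, and then adds $\tau_i$ to $B_i$. If the pointer passes $L$, P2 is \emph{stuck} and makes no more changes to the sets. Unless P2 gets stuck, no tag reaches the stages more than $n$ times.

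\paragraph{Step 4: The biases are invisible.}
Consider a reference experiment with the same players and secrets, in which every $\xi$ is uniform and every guess is treated as a miss. In either experiment, let $G$ be the following event: no guess equals the secret of its stage, all running sums remain legal, and P2 never gets stuck. We claim that $G$ has the same probability in both.

Fix $\tau^*$, the $\theta_l^*$, and a transcript in $G$. Fix $(l,\tau,\theta)$ with $\theta\ne\theta_l^*$. Let $S_0=0,S_1,\dots,S_T$ be the running sums of the corresponding coordinate. By \eqref{eq:bias}, these observations contribute to the probability of the transcript the factor
\[
\prod_{t=1}^T\frac12\Big(1+\frac{s\delta(S_t-S_{t-1})}{1+s\delta S_{t-1}}\Big)
=2^{-T}\prod_{t=1}^T\frac{1+s\delta S_t}{1+s\delta S_{t-1}}
=2^{-T}(1+s\delta S_T).
\]
Its average over the sign $s$ is $2^{-T}$. Different factors involve independent signs, and the coordinates $\theta_l^*$ are fair. This proves the claim.

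\paragraph{Step 5: $G$ is likely.}
We work in the reference experiment. The guesses are independent of the $\theta_l^*$, so some guess is correct with probability at most $KL2^{-m}\le1/8$.

At most $KL2^m$ running sums are started, and each is a simple random walk. By the maximal Hoeffding inequality, one of them becomes illegal within its first $n$ steps with probability at most $2KL2^me^{-1/(8\delta^2n)}=1/8$.

It remains to bound the probability of getting stuck. Fix all the uniform vectors in advance. There are at most $J=\lfloor K/n\rfloor\le Lq/50$ exhaustions. If P2 gets stuck, let $j_l$ be the exhaustion at which the pointer passes $l$, so that $1\le j_1\le\dots\le j_L\le J$. Since $\tau_l^*$ is never banned, the run depends on $\tau^*$ only through the moves of the pointer. Thus $(j_1,\dots,j_L)$ determines the run. It also determines $\tau^*$, because $\tau_l^*$ is the $l$-th symbol of the $j_l$-th exhausted tag. The number of values of $\tau^*$ for which P2 gets stuck is therefore at most
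\[
\binom{J+L}{L}\le\big(e(1+q/50)\big)^L\le(q/8)^L.
\]
So P2 gets stuck with probability at most $1/8$. If it does not, no running sum takes more than $n$ steps. Altogether $\Pr(G)\ge5/8$.

\paragraph{Step 6: Putting everything together.}
On $G$, each episode either ends at a tag step, with shortfall $1/2$, or misses in every stage, with shortfall $L\epsilon$. Hence $\E\,\Reg(K)\ge\frac58K\min\{1/2,L\epsilon\}$. Our parameters give
\[
L\epsilon=\Theta\Big(\frac{H^{3/2}d}{\sqrt K\log^{5/2}K}\Big),
\]
which is $O(1)$ because $K\ge H^3d^2$. The bound follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Keep $L$ and $q$ as above. Put $\Theta=[N]$, $\delta^2=(\log N)/(8K)$ and $\epsilon=\delta\sqrt q/8$. The hypotheses give $\delta\le1/2$ and $\epsilon\le1/8$.

\paragraph{Step 1: The game.}
There are $L$ stages of three steps, each with an independent uniform secret $\theta^*\in\Theta$. Rewards not mentioned are $0$. A member of $\F$ chooses one $\theta\in\Theta$ per stage and uses it in all three steps.
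\begin{enumerate}
\item P1 guesses $g\in\Theta$. The candidate is $1/2$ if $g=\theta$ and $1/4$ otherwise. After a hit, play idles until the next stage. Otherwise the state becomes $x=(g,\xi)$, where the signs $\xi_\theta$ are independent, $\E\xi_{\theta^*}=0$, and $\E\xi_\theta=\delta$ for $\theta\ne\theta^*$.
\item Put $u(x,g)=\frac12$ and $u(x,\theta)=\frac14+\frac18\xi_\theta$ for $\theta\ne g$. P2 passes or checks. A pass pays $-\epsilon$, and play idles until the next stage. A check pays $u(x,\theta^*)$ and moves to the state $\langle\theta^*\rangle$. The candidate is $\frac12-\epsilon$ on a pass and $u(x,\theta)$ on a check.
\item A state $\langle\theta'\rangle$ pays $\one[\theta'\ne\theta^*]$ and ends the game. The candidate there is $\one[\theta'\ne\theta]$.
\end{enumerate}
All candidates equal $1/2$ at idle states. The value of candidate $\theta$ at $x$ is $\frac12-\epsilon$ if $\theta=g$, and $u(x,\theta)$ otherwise. It follows that candidate $\theta^*$ has zero residual, so the class is realizable.

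\paragraph{Step 2: The dimension is at most $d$.}
Every witness has $\theta\ne\theta^*$. At the first step its residual is $-1/4$ if $g=\theta^*$, it is $\epsilon$ if $g=\theta$, and it is $-\delta/8$ otherwise. Each $\pi_f$ guesses deterministically. Treat the measures with $g=\theta^*$ separately. Lemma~\ref{lem:test}, with rank one and ratio $8\epsilon/\delta=\sqrt q$, gives dimension $O(q\log K)$.

At the second step the residual lies in $[-11/8,-5/8]$ on a check and is $0$ otherwise. At the third step it is $1$ at $\langle\theta^*\rangle$ and $0$ at all other reachable states. In both cases Lemma~\ref{lem:test}, with rank one and constant ratio, gives dimension $O(\log K)$. Thus $\dAE\le d$.

\paragraph{Step 3: The secrets stay hidden.}
P2 always passes. Fix a stage and draw its $K$ vectors $\xi$ in advance. Reveal them to P1, together with all secrets and vectors of the other stages. These data determine the list of $K$ guesses that P1 makes if it never hits in this stage. A hit occurs only if $\theta^*$ is on this list.

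Compare with the law under which every coordinate has mean $\delta$. This shows that the mutual information between $\theta^*$ and the data is at most $-\frac K2\log(1-\delta^2)\le K\delta^2$. Fano's inequality for lists, with $N\ge K^2\ge256$, gives
\[
\Pr(\text{hit})\le\frac{K\delta^2+\log2}{\log(N/K)}\le\frac14+\frac{2\log2}{\log N}\le\frac12.
\]
Summing over the stages, $\E\,\Reg(K)\ge L\epsilon K/2=\Omega(H\sqrt{dK\log N/\log K})$. \qed

\section{Technical claims}

The first lemma is a version of the counting argument in \cite{RV,JLM}. The second is the elliptical potential argument.

\begin{lemma}\label{lem:sum}
Let $\dim(\mathcal G,\D)\le d$. Suppose $\rho_j\in\D$ and $\varphi_j\in\mathcal G$ satisfy $\sum_{i<j}(\E_{\rho_i}\varphi_j)^2\le\beta$ and $|\E_{\rho_j}\varphi_j|\le c$ for all $j\le J$. Then
\[
\sum_{j\le J}|\E_{\rho_j}\varphi_j|\le J/\sqrt K+(c+2\sqrt\beta)\sqrt{dJ}.
\]
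\end{lemma}

\begin{proof}
Fix $t\ge K^{-1/2}$. Place the indices with $|\E_{\rho_j}\varphi_j|>t$, in order, into $\lfloor\beta/t^2\rfloor+1$ lists. Put $j$ into a list whose current members $i$ satisfy $\sum_i(\E_{\rho_i}\varphi_j)^2\le t^2$. Such a list exists by pigeonhole. Each list is $t$-independent, so the number of these indices is at most $\min\{J,d\}+\min\{J,d\beta/t^2\}$. Integrate over $t\le c$, using the bound $J$ for $t<K^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\rho_1,\dots,\rho_n$ be $t$-independent with witnesses $\varphi_j$, where $t\ge K^{-1/2}$. Let $R,\kappa\ge1$. Suppose that $X_j,W_j\in\R^D$ have norms at most $R$ and satisfy
\[
|\langle X_i,W_j\rangle|\le|\E_{\rho_i}\varphi_j|\quad(i<j),\qquad|\E_{\rho_j}\varphi_j|\le\kappa|\langle X_j,W_j\rangle|.
\]
Then $n=O(D\kappa^2\log(\kappa RK))$. We call $D$ the rank and $\kappa$ the ratio.
\end{lemma}

\begin{proof}
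Let $\Lambda_j=(t/R)^2I+\sum_{i<j}X_iX_i^\top$. Then $W_j^\top\Lambda_jW_j\le2t^2$ and $|\langle X_j,W_j\rangle|\ge t/\kappa$. By Cauchy--Schwarz, $X_j^\top\Lambda_j^{-1}X_j\ge1/(2\kappa^2)$. Hence
\[
\Big(1+\frac1{2\kappa^2}\Big)^n\le\frac{\det\Lambda_{n+1}}{\det\Lambda_1}\le\Big(1+\frac{nR^4K}{D}\Big)^D.
\]
Taking logarithms gives $n/D\le3\kappa^2\log(1+R^4Kn/D)$, which implies the claim.
\end{proof}

\end{document}
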